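\documentclass[oneside]{amsart}
\usepackage[letterpaper,body={14.6cm,22.5cm}]{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}

\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}

\begin{document}
\baselineskip 15pt

\title[Class-preserving automorphisms of finite $p$-groups]{Class-preserving automorphisms of finite $p$-groups: a short proof of Yadav's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-group with minimal number of generators $d(G)$ and commutator subgroup $\gamma_2(G)$. Then $G$ has at most $|\gamma_2(G)|^{d(G)}$ class-preserving automorphisms. Yadav classified the groups of nilpotency class at least $3$ which attain this bound, using Lie rings, Pfaffians, the Chevalley--Warning theorem and Magma computations with groups of order up to $2^8$. We give a short, self-contained proof of the whole classification. It needs only commutator identities and elementary linear algebra, and no computer.
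\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group and let $\Aut_c(G)$ be the group of its \emph{class-preserving} automorphisms, those which send every element to a conjugate. Such an automorphism keeps each generator inside its coset modulo the commutator subgroup $\gamma_2(G)$. Therefore
\begin{equation}\label{bound}
|\Aut_c(G)|\le |\gamma_2(G)|^{d(G)},
\end{equation}
where $d(G)$ is the minimal number of generators of $G$. Following Yadav \cite{Y14}, we refer to equality in \eqref{bound} as \emph{Hypothesis A}.

Extraspecial groups satisfy Hypothesis A. So do the groups of order $p^6$ in which Burnside \cite{B13} found the first non-inner class-preserving automorphisms and, more generally, all Camina $p$-groups of class $2$ \cite{Y07}. In larger class there are the metacyclic examples
\begin{equation}\label{K}
K=\gen{x,y \mid x^{p^{r+t}}=1,\ y^{p^r}=x^{p^{r+s}},\ [x,y]=x^{p^t}},
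\end{equation}
with $1\le t<r$, $p^t>2$ and $0\le s\le t$. The problem of finding all $p$-groups satisfying Hypothesis A was posed in \cite[Problem 6.7]{Y11}. For class at least $3$ it is solved by the main theorem of \cite{Y14}, called Theorem D there.

\begin{thma}[Yadav]
The following hold for every finite $p$-group $G$ of class at least $3$.

{\rm (i)} Hypothesis A implies $d(G)=2$.

{\rm (ii)} When $|\gamma_2(G)/\gamma_3(G)|>2$, Hypothesis A holds exactly if $d(G)=2$ and $\gamma_2(G)$ is cyclic. In that case $G$ is isoclinic to one of the groups \eqref{K} and has a presentation
\begin{equation}\label{pres}
\gen{x,y,u \mid x^{p^m}=u^i,\ y^{p^n}=x^ju^k,\ [x,y]=u,\ u^{p^r}=[u,x]=1,\ [u,y]=u^{p^t}}
\end{equation}
with non-negative integer parameters such that $1\le t<r$ and $p^t>2$.

{\rm (iii)} When $|\gamma_2(G)/\gamma_3(G)|=2$, Hypothesis A holds exactly if $G$ is a $2$-group of class $3$, $d(G)=2$, and $\gamma_2(G)$ is elementary abelian of order at most $8$.
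\end{thma}

Our purpose is to give a simpler proof of this theorem. The only earlier proof we know is the one in \cite{Y14}, and we compare the two part by part.

For (i), the argument of \cite[Sections 9 and 10]{Y14}, which was suggested by Dade, adapts Macdonald's work on Camina groups \cite{M81}. It first obtains $d(G)=2d(\gamma_2(G)/\gamma_3(G))$ from Pfaffians, the Chevalley--Warning theorem and a study of centralizers in a graded Lie algebra. We do not need this equality. Given three independent generators $a,b,c$, we solve the single equation $[b,c]=[a,g]$ and show that $g$ can be neither independent of $a,b,c$ nor dependent on them.

For (ii), the three-step induction of \cite[Lemma 7.1]{Y14} is replaced by passage to one quotient. The isoclinism is read off from a presentation, without stem groups.

For (iii), both implications in \cite{Y14} rest on Magma computations \cite[Lemmas 8.1 and 8.2]{Y14}, to which they are reduced by the invariance of $\Aut_c$ under isoclinism. We prove both directly.

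Several ingredients come from earlier work, although we prove each of them here. Lemma \ref{basic} and the reduction to $|\gamma_3(G)|=p$ are from \cite{Y14}. The device of moving one generator while fixing the others is used in \cite{Y07} and \cite{Y14}, and the bilinear commutator map is the starting point of \cite{M81}. The first assertion of Lemma \ref{key}, with the idea of its proof, is Step 1 of \cite[Lemma 7.1]{Y14}. Proposition \ref{inner} is essentially due to Cheng \cite[Lemma 1]{C82}, and the generators for \eqref{pres} are chosen as in \cite{Y14}. Proposition \ref{conv2} uses the familiar construction of central automorphisms from homomorphisms \cite{AY65}; see \cite{KG18} for a similar count.

Sections 2 and 3 contain notation and preliminaries. Sections 4, 5 and 6 treat parts (i), (ii) and (iii) respectively, and Section 7 collects the results.

\section{Notation}

Throughout, $G$ is a finite $p$-group. We write $\Z(G)$ for its center, $\Phi(G)$ for its Frattini subgroup, and $\gamma_i=\gamma_i(G)$ for the terms of its lower central series. The conjugacy class and the centralizer of $x$ are $x^G$ and $\C_G(x)$. We put $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$. Elements of $G$ are \emph{independent} if their images in the $\mathbb F_p$-space $G/\Phi(G)$ are linearly independent, that is, if they form part of a minimal generating set.

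Two groups are \emph{isoclinic} if there are isomorphisms between their central quotients and between their commutator subgroups which are compatible with the commutator maps. This equivalence relation is due to Hall \cite{H40}.

\section{Preliminary results}

We use the identities $[x,yz]=[x,z][x,y]^z$ and $[xy,z]=[x,z]^y[y,z]$ freely. The first gives
\begin{equation}\label{power}
[x,y^j]=u^{y^{j-1}}\cdots u^y\,u,\qquad\text{where } u=[x,y] \text{ and } j\ge1.
\end{equation}
We also use the following textbook facts \cite[Kapitel III]{H67}. We have $[\gamma_i,\gamma_j]\le\gamma_{i+j}$. Modulo $\gamma_{i+1}$, the group $\gamma_i$ is generated by the left-normed commutators of weight $i$ in any generating set of $G$; in particular $\gamma_2=\gen{[x,y]}\gamma_3$ if $G=\gen{x,y}$. If $L<M$ are normal subgroups of $G$, then some normal subgroup of $G$ contains $L$ and has index $p$ in $M$.

\begin{lemma}\label{basic}
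Let $G$ satisfy Hypothesis A.

{\rm (a)} If $x_1,\dots,x_k$ are independent and $x_i'\in x_i\gamma_2$ for each $i$, then some $\alpha\in\Aut_c(G)$ sends each $x_i$ to $x_i'$.

{\rm (b)} If $x\notin\Phi(G)$, then $x^G=x\gamma_2$.

{\rm (c)} If $N\le\gamma_2$ is normal in $G$, then $d(G/N)=d(G)$ and $G/N$ satisfies Hypothesis A.
\end{lemma}

\begin{proof}
For a minimal generating set $x_1,\dots,x_d$, evaluation at the generators is an injective map $\Aut_c(G)\to x_1\gamma_2\times\dots\times x_d\gamma_2$. Hypothesis A says that it is onto. This gives (a), and (b) follows by taking $k=1$. In (c), the images of the $x_i$ form a minimal generating set of $G/N$, since $N\le\Phi(G)$. Class-preserving automorphisms of $G$ leave $N$ invariant and induce class-preserving automorphisms of $G/N$. So the evaluation map for $G/N$ is onto as well.
\end{proof}

\begin{lemma}\label{gens}
Let $d(G)=2$, and let $C$ be a proper normal subgroup with $G=\gen{y}C$. Then $G=\gen{x,y}$ for some $x\in C$.
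\end{lemma}

\begin{proof}
We have $y\notin\Phi(G)$ because $C\ne G$. Take any $x\in C$ outside the maximal subgroup $\gen{y}\Phi(G)$.
\end{proof}

The last lemma of this section is well known.

\begin{lemma}\label{arith}
Let $k$ be a positive integer with $k\equiv1\pmod{p^t}$, where $p^t>2$. Then, for every $j\ge1$, the numbers $S_j(k)=1+k+\dots+k^{j-1}$ and $j$ are divisible by the same powers of $p$.
\end{lemma}

\begin{proof}
We have $S_j(k)\equiv j\pmod p$ and $S_p(k)\equiv p+(k-1)\binom p2\equiv p\pmod{p^2}$. Now use $S_{pj}(k)=S_p(k)S_j(k^p)$ and induction.
\end{proof}

\section{The number of generators}

\begin{thm}\label{two}
If $G$ has class at least $3$ and satisfies Hypothesis A, then $d(G)=2$.
\end{thm}

\begin{proof}
By Lemma \ref{basic}(c) we may assume that $|\gamma_3|=p$. Then $\gamma_3$ is central, and $[v^p,g]=[v,g]^p=1$ for all $v\in\gamma_2$ and $g\in G$. Hence $W=\gamma_2\Z(G)/\Z(G)$ is an elementary abelian central subgroup of $G/\Z(G)$. Writing $V=G/\Phi(G)$ and $W$ additively, we obtain an alternating bilinear map
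\[
\beta\colon V\times V\to W,\qquad \beta(\bar g,\bar h)=[g,h]\Z(G).
\]
By Lemma \ref{basic}(b), the linear maps $\beta(\xi,\cdot)$ with $0\neq\xi\in V$ are all onto. So their kernels all have the same dimension.

As $\gamma_2$ is not central, there are $a\notin\Phi(G)$ and $v\in\gamma_2$ with $a^v\ne a$. Then
\begin{equation}\label{move}
[a,vg]\ne[a,g]\qquad\text{for all } g\in G.
\end{equation}
If $a,g$ are independent, some class-preserving automorphism fixes $a$ and sends $g$ to $vg$. It moves $[a,g]$ by \eqref{move}, so $[a,g]\notin\Z(G)$. Thus the kernel of $\beta(\bar a,\cdot)$ is the line spanned by $\bar a$. All the kernels are therefore lines, that is,
\begin{equation}\label{nonzero}
\beta(\xi,\eta)\ne0\qquad\text{for all linearly independent } \xi,\eta\in V.
\end{equation}

Suppose that $d(G)\ge3$, and choose $b,c$ so that $a,b,c$ are independent. By Lemma \ref{basic}(b) there is $g\in G$ with
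\[
[b,c]=[a,g].
\]
If $a,b,c,g$ were independent, an automorphism fixing $a,b,c$ and sending $g$ to $vg$ would fix the left side and, by \eqref{move}, move the right side. Hence $\bar g=i\bar a+j\bar b+k\bar c$ for some $i,j,k\in\mathbb F_p$. But now
\[
\beta(\bar b-k\bar a,\ \bar c+j\bar a)=\beta(\bar b,\bar c)-\beta(\bar a,\bar g)=0,
\]
contrary to \eqref{nonzero}. Since $G$ is not cyclic, $d(G)=2$.
\end{proof}

\section{$2$-generator groups with cyclic commutator subgroup}

The next lemma is the source of the distinction between parts (ii) and (iii) of Theorem A, and is used for both.

\begin{lemma}\label{key}
Let $G$ satisfy Hypothesis A, with $d(G)=2$ and $|\gamma_3|=p$. Put $q=|\gamma_2/\gamma_3|$. If $q>2$, then $\gamma_2$ is cyclic. If $q=2$, then $\gamma_2$ is elementary abelian.
\end{lemma}

\begin{proof}
Since $\gamma_3$ is central and $\gamma_2/\gamma_3$ is cyclic, $\gamma_2$ is abelian. A generator of $\gamma_2$ modulo $\gamma_3$ has exactly $p$ conjugates, so $\C_G(\gamma_2)$ has index $p$. By Lemma \ref{gens}, $G=\gen{x,y}$ with $x\in\C_G(\gamma_2)$. Put $u=[x,y]$ and $w=[u,y]$, so that $\gamma_3=\gen w$.

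The subgroup $\C_G(x)$ contains $\gen x\gamma_2$. Thus $G/\C_G(x)$ is a cyclic group generated by the image of $y$, and its order is $|x^G|=pq$ by Lemma \ref{basic}(b). Hence \eqref{power} gives
\[
1\ne[x,y^q]=u^qw^{q(q-1)/2}.
\]
If $q>2$, then $p$ divides $q(q-1)/2$. So $u^q\ne1$, and $u$ generates $\gamma_2$. If $q=2$, then $u^2\in\gamma_3=\{1,w\}$ and $u^2w\ne1$, so $u^2=1$.
\end{proof}

\begin{prop}\label{cyclic}
If $G$ satisfies Hypothesis A, $d(G)=2$ and $q=|\gamma_2/\gamma_3|>2$, then $\gamma_2$ is cyclic.
\end{prop}

\begin{proof}
As $\gamma_2/\gamma_3$ is cyclic, it suffices to show that $\gamma_3\le\Phi(\gamma_2)$. Otherwise, choose a normal subgroup $N$ of $G$ which has index $p$ in $\gamma_3$ and contains $\gamma_3\cap\Phi(\gamma_2)$. Then $v^q\in N$ for every $v\in\gamma_2$. So the group $\gamma_2/N$, of order $pq$, is not cyclic. This contradicts Lemma \ref{key} for $G/N$.
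\end{proof}

For the remaining two results of this section we assume only that
\begin{equation}\label{setting}
d(G)=2,\qquad \gamma_2 \text{ is cyclic of order } p^r,\qquad |\gamma_2/\gamma_3|=p^t>2,\qquad t<r.
\end{equation}
Each $g\in G$ then acts on $\gamma_2$ as $v\mapsto v^{k(g)}$, for a positive integer $k(g)\equiv1\pmod{p^t}$.

\begin{prop}\label{inner}
If \eqref{setting} holds, then $G$ satisfies Hypothesis A.
\end{prop}

\begin{proof}
Let $G=\gen{x,y}$. Then $u=[x,y]$ generates $\gamma_2$, and $[x,y^j]=u^{S_j(k(y))}$ by \eqref{power}. By Lemma \ref{arith}, $y^j$ commutes with $x$ only if $p^r$ divides $j$. Symmetrically, $x^j$ commutes with $y$ only if $p^r$ divides $j$. Therefore
\[
|\Inn(G)|=|G:\C_G(x)|\,|\C_G(x):\Z(G)|\ge p^r\cdot p^r,
\]
which forces equality in \eqref{bound}.
\end{proof}

\begin{prop}\label{structure}
If \eqref{setting} holds, then $G$ has a presentation \eqref{pres} and is isoclinic to the group $K$ of \eqref{K} with $s=t$.
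\end{prop}

\begin{proof}
Put $C=\C_G(\gamma_2)$. The map $g\mapsto k(g)$ embeds $G/C$ in the group $U$ of residues modulo $p^r$ that are congruent to $1$ modulo $p^t$. By Lemma \ref{arith}, any $k\in U$ with $k\not\equiv1\pmod{p^{t+1}}$ has order $p^{r-t}=|U|$. Some $k(g)$ is of this kind, because $|\gamma_2/\gamma_3|=p^t$. So $G/C\cong U$, and $G/C$ is generated by the image of an element $y$ acting as $v\mapsto v^{1+p^t}$. By Lemma \ref{gens}, $G=\gen{x,y}$ with $x\in C$. These generators and $u=[x,y]$ satisfy the relations of the infinite group
\[
\Gamma=\gen{x,y,u\mid [x,y]=u,\ u^{p^r}=[u,x]=1,\ [u,y]=u^{p^t}}.
\]
In $\Gamma$ the subgroup $\gen u$ is normal with abelian quotient. So $\gamma_2(\Gamma)=\gen u$, of order at most $p^r$.

In $G$, let $B$ be the abelian normal subgroup $\gen{x,u}$, and put $p^m=|B:\gamma_2|$ and $p^n=|G:B|$. Then $x^{p^m}=u^i$ and $y^{p^n}=x^ju^k$ for some $i,j,k\ge0$. Adding these two relations to $\Gamma$ gives a group of order at most $p^{r+m+n}=|G|$ which maps onto $G$. This proves \eqref{pres}.

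By Lemma \ref{arith}, $(1+p^t)^{p^r}\equiv1\pmod{p^{r+t}}$. So for $s=t$ the group $K$ is a semidirect product of cyclic groups of orders $p^{r+t}$ and $p^r$, and $\gamma_2(K)=\langle x^{p^t}\rangle$ has order $p^r$. It too is an image of $\Gamma$, with $u\mapsto x^{p^t}$. By comparing orders, we see that the epimorphisms from $\Gamma$ to $G$ and to $K$ are both injective on $\gamma_2(\Gamma)$. Under such an epimorphism an element is central if and only if its image is central, so the epimorphism induces an isoclinism. Thus $G$ and $K$ are both isoclinic to $\Gamma$.
\end{proof}

\section{$2$-generator $2$-groups with $|\gamma_2/\gamma_3|=2$}

\begin{lemma}\label{squares}
If $G$ satisfies Hypothesis A, $d(G)=2$ and $|\gamma_2/\gamma_3|=2$, then $v^2\in\gamma_4$ for all $v\in\gamma_2$.
\end{lemma}

\begin{proof}
We may assume that $\gamma_3\neq1$. Since $[v,g]^2\equiv[v^2,g]\equiv1$ modulo $\gamma_4$ for all $v\in\gamma_2$ and $g\in G$, the group $\gamma_3/\gamma_4$ is elementary abelian. So $\gamma_4$ is the intersection of the subgroups $N$ of index $2$ in $\gamma_3$ that contain it. Each such $N$ is normal in $G$, and Lemma \ref{key} for $G/N$ gives $v^2\in N$.
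\end{proof}

\begin{thm}\label{class3}
If $G$ satisfies Hypothesis A, $d(G)=2$ and $|\gamma_2/\gamma_3|=2$, then $\gamma_4=1$ and $\gamma_2$ is elementary abelian of order at most $8$.
\end{thm}

\begin{proof}
If $G=\gen{x,y}$ and $\gamma_4=1$, then $\gamma_2$ is generated by $[x,y]$, $[x,y,x]$ and $[x,y,y]$, and has exponent $2$ by Lemma \ref{squares}. So it is enough to prove that $\gamma_4=1$. Let $G$ be a counterexample of least order.

If $N\le\gamma_3$ is a central subgroup of $G$ of order $2$, then $G/N$ satisfies the hypotheses, so $N=\gamma_4$. Thus $\gamma_4=\gen z$, where $z$ is the only involution in $\gamma_3\cap\Z(G)$. As $[\gamma_2,\gamma_3]\le\gamma_5=1$ and $\gamma_2/\gamma_3$ is cyclic, $\gamma_2$ is abelian. For $v\in\gamma_2$ and $g\in G$, Lemma \ref{squares} gives $v^2\in\gen z$, and so $[v,g]^2=[v^2,g]=1$. Hence $\gamma_3$ is elementary abelian, and
\begin{equation}\label{sq}
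[v,g^2]=[v,g]^2[v,g,g]=[v,g,g]\in\gen z.
\end{equation}
In particular, squares centralize $\gamma_3$. For any $g,h\in G$ we have $[h,g^2]=[h,g]^2[h,g,g]\in\gamma_3$, and therefore $[h,g^4]=[h,g^2]^2=1$. It follows that
\begin{equation}\label{cent}
\C_G(\gamma_2)\le\Phi(G).
\end{equation}
Indeed, if $G=\gen{h,g}$ with $h\in\C_G(\gamma_2)$, then $\C_G(h)$ contains $\gen{h,g^4}\gamma_2$ and so has index at most $4$, whereas $|h^G|=|\gamma_2|\ge8$.

By \eqref{sq}, a square either centralizes $\gamma_2$, or fixes $\gamma_3$ elementwise and multiplies every element of $\gamma_2-\gamma_3$ by $z$. If $G=\gen{a,b}$, then $(ab)^2$ and $a^2b^2$ act alike on $\gamma_2$, so one of $a^2$, $b^2$, $(ab)^2$ centralizes $\gamma_2$. We may therefore write $G=\gen{x,y}$ with $x^2\in\C_G(\gamma_2)$. Put
\[
u=[x,y],\qquad w_1=[u,x],\qquad w_2=[u,y].
\]
Then $[x^2,y]=u^2w_1$ and $[x,y^2]=u^2w_2$, where $u^2\in\gen z$. Using \eqref{sq}, and expanding $[x^2,y^2]$ both as $[x^2,y][x^2,y]^y$ and as $[x,y^2]^x[x,y^2]$, we obtain
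\begin{equation}\label{table}
[w_1,x]=1,\qquad [w_2,y]=[u,y^2],\qquad [w_1,y]=[x^2,y^2]=[w_2,x].
\end{equation}

\smallskip
\noindent{\bf Case 1:} $[x^2,y^2]=1$. By \eqref{table}, $w_1$ is central, so $w_1\in\gen z$. Also, $x$ and $xy^2$ centralize $\gamma_3=\gen{w_1,w_2,z}$. Since $\gamma_3$ is not central, $[u,y^2]=[w_2,y]=z$. Thus $u$ commutes with $x$ if $w_1=1$, and with $xy^2$ if $w_1=z$. So $x$ or $xy^2$ centralizes $\gamma_2$, contrary to \eqref{cent}.

\smallskip
\noindent{\bf Case 2:} $[x^2,y^2]=z$. One of $u$ and $ux^2$ commutes with $y^2$; call it $g$. Then $g$ centralizes $\Phi(G)=\gen{x^2,y^2}\gamma_2$, so $g^G=\{g,g^x,g^y,g^{xy}\}$. By Lemma \ref{basic}(a), some $\alpha\in\Aut_c(G)$ fixes $x$ and sends $y$ to $yw_2$. We have $\alpha(u)=[x,yw_2]=uz$, and hence $\alpha(g)=gz$. So $z$ is one of $[g,x]$, $[g,y]$, $[g,xy]$. Modulo $\gen z$ these three commutators are
\[
w_1,\ w_2,\ w_1w_2\quad\text{if } g=u,\qquad\qquad w_1,\ w_1w_2,\ w_2\quad\text{if } g=ux^2.
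\]
None of them is central, because $[w_1,y]=[w_2,x]=[w_1w_2,x]=z$ by \eqref{table}. This contradiction completes the proof.
\end{proof}

\begin{prop}\label{conv2}
Let $G$ be a $2$-generator $2$-group of class $3$ with $\gamma_2$ elementary abelian. Then $G$ satisfies Hypothesis A.
\end{prop}

\begin{proof}
Let $x\notin\Phi(G)$. Choose $y$ with $G=\gen{x,y}$, and put $u=[x,y]$. As $\gamma_3$ is central, the elements $w\in\gamma_3$ with $xw\in x^G$ form a subgroup. This subgroup contains $[x,u]$ and $[x,y^2]=u^2[u,y]=[u,y]$, which generate $\gamma_3$. Hence $x\gamma_3\subseteq x^G$.

There are $|\gamma_3|^2$ homomorphisms $f\colon G\to\gamma_3$, and all are trivial on $\Phi(G)$. For each of them, the endomorphism $g\mapsto gf(g)$ sends every element to a conjugate, by the previous paragraph. It is therefore injective and belongs to $\Aut_c(G)$. These automorphisms act trivially on $G/\gamma_3$, while $\Inn(G)$ induces at least $4$ automorphisms of this non-abelian group. Since $\gamma_2/\gamma_3$ is cyclic of order $2$, we get
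\[
|\Aut_c(G)|\ge4|\gamma_3|^2=|\gamma_2|^2.
\]
So equality holds in \eqref{bound}.
\end{proof}

\section{Proof of Theorem A}

Let $G$ have class at least $3$. Part (i) is Theorem \ref{two}, so in the other parts we may assume that $d(G)=2$.

Let $|\gamma_2/\gamma_3|>2$. If $G$ satisfies Hypothesis A, then $\gamma_2$ is cyclic by Proposition \ref{cyclic}. If $\gamma_2$ is cyclic, then \eqref{setting} holds, with $t<r$ because $\gamma_3\ne1$. Propositions \ref{inner} and \ref{structure} then give Hypothesis A, the presentation and the isoclinism. This proves (ii).

Finally, let $|\gamma_2/\gamma_3|=2$, so that $p=2$. The two implications in (iii) are Theorem \ref{class3} and Proposition \ref{conv2}. \qed

\end{document}
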